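\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\mbf}{\mathbf}
\newcommand{\mbb}{\mathbb}
\newcommand{\U}{\dot{\mathbf U}}
\newcommand{\UA}{{}_{\mathbb A}\dot{\mathbf U}}
\newcommand{\B}{\dot{\mathbf B}}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Ql}{\bar{\mathbb Q}_l}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\II}{\mathscr I}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\KK}{\mathscr K}
\newcommand{\BB}{\mathscr B}
\newcommand{\PP}{\mathscr P}
\newcommand{\VV}{\mathscr V}
\newcommand{\pH}{{}^p\!H}
\DeclareMathOperator{\Hom}{Hom}
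\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}

\title[Simple perverse sheaves and $\dot{\mathbf B}$]{Simple perverse sheaves and canonical bases of modified quantum algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Modified quantum algebra, canonical basis, generalized $q$-Schur algebra, framed representation variety, Kac polynomial}
\subjclass{17B37; 16G20; 14F43}

\begin{document}

\begin{abstract}
We settle two conjectures of Y.~Li on localized equivariant derived categories of double framed representation varieties. They hold for quivers of finite type and fail for all other quivers. After an enlargement of the localizing subcategory they hold for every quiver without loops, and simple perverse sheaves realize the canonical bases of generalized $q$-Schur algebras in all symmetric types.
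\end{abstract}

\maketitle

\section{Introduction}

Let $\U$ be the modified quantum algebra of a graph $\Gamma$ without loops, and let $\B$ be its canonical basis. Fix a dominant weight $\lambda$, with coordinates $d=(d_i)$, and let $\wt(\lambda)$ be the set of weights of the simple module of highest weight $\lambda$. In \cite{Li}, Li attached complexes $\II_\mu$, $\EE^{(n)}$, $\FF^{(n)}$ to the generators of $\U$. They live in the equivariant derived categories of double framed representation varieties, localized at a thick subcategory $\N$ that goes back to Zheng \cite{Z}. Let $\BB_d$ be the set of simple perverse sheaves occurring in their convolution products, and let $\KK_d$ be the free $\mbb Z[v,v^{-1}]$-module on $\BB_d$. Li conjectured that, up to shifts, each nonzero $\II_\mu$ is a simple perverse sheaf, and that the integral form of $\U$ maps onto $\KK_d$ with the nonzero images of $\B$ forming $\BB_d$ \cite[Conjectures 6.4 and 6.11]{Li}. His main theorem establishes this in type $\mbf A$ with the framing at an end vertex, which is the setting of \cite{BLM}.

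We introduce a thick subcategory $\N^+\supseteq\N$. It is generated by inductions from all nonzero unframed subrepresentations, whereas $\N$ uses only those concentrated at one vertex.

\begin{thm}\label{A}
Let $\Gamma$, its orientation and $\lambda$ be arbitrary, and localize at $\N^+$.
\begin{enumerate}
\item The localization functor has a fully faithful left adjoint, which gives an associative convolution product. If $\Gamma$ is of finite type, then $\N^+=\N$.
\item $\II_\mu$ is a simple perverse sheaf if $\mu\in\wt(\lambda)$, and is zero otherwise. Every product of the generators is semisimple.
\item There is a surjective algebra homomorphism $\Psi_d:\UA\to\KK_d$ matching the generators. It restricts to a bijection $\B\setminus\ker\Psi_d\to\BB_d$.
\item Over $\mbb Q(v)$, the kernel of $\Psi_d$ is generated by the $1_\mu$ with $\mu\notin\wt(\lambda)$. Thus $\KK_d$ is the integral generalized $q$-Schur algebra of $\wt(\lambda)$.
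\item As $\lambda$ varies, these kernels have zero intersection if and only if $\Gamma$ is of finite type.
\end{enumerate}
\end{thm}

The second result says exactly when the enlargement is needed. Let $\Sigma$ be the set of nonzero sums of positive imaginary roots.

\begin{thm}\label{B}
For $\mu=\lambda-\nu$ with $\nu\in\mbb N[I]$, the following are equivalent.
\begin{enumerate}
\item[(a)] In Li's localization at $\N$, the complex $\II_\mu$ is semisimple.
\item[(b)] In that localization, $\II_\mu$ is a simple perverse sheaf or zero.
\item[(c)] $\mu+\beta\notin\wt(\lambda)$ for every $\beta\in\Sigma$.
\item[(d)] $\N=\N^+$ on the variety that carries $\II_\mu$.
\end{enumerate}
\end{thm}

If $\Gamma$ is not of finite type, then (c) fails for $\mu=\lambda-\beta$, where $\beta$ is any positive imaginary root. The canonical basis element $1_\mu$ is then represented by a complex that is not semisimple. So, for each $d$, \emph{the two conjectures hold in their original form if and only if $\Gamma$ is of finite type.}

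The closest earlier results are due to Webster. In \cite{W12} he constructs the analogous action on quantized quiver varieties, and proves in that setting the semisimplicity assumed in \cite{Li}. In \cite{W15} he identifies $\B$ in types $\mbf{ADE}$ with the indecomposable $1$-morphisms of the Kac--Moody $2$-category. Fang and He \cite{FH1,FH2} recently proved the positivity of the structure constants of $\B$ in all symmetric types. The compatibility of $\B$ with highest weight quotients goes back to \cite[Chapter 29]{Lu}, \cite{Ka94} and \cite{D}. Our contribution is the identification with simple perverse sheaves, together with Theorem \ref{B}. We do not treat singular supports.

The left adjoint comes from a form of Green's formula for complexes. For $D$-modules, such adjoints were obtained by McGerty and Nevins \cite{MN}. To show that $\II_\mu$ is semisimple, we compactify the diagonal and prove that the boundary terms are induced. This idea is borrowed from work of Drinfeld and Gaitsgory on moduli of bundles; see \cite{Ga}. Simplicity then follows because Kac polynomials are monic. The comparison with $\B$ uses crystals.

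\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary, I}

\subsection{Modified quantum algebra}\label{mqa}
We use the notation of \cite{Lu}. Let $(I,\cdot)$ be the symmetric Cartan datum of $\Gamma$. Fix a root datum whose simple roots $\alpha_i$ and simple coroots $\check\alpha_i$ are both linearly independent. We identify $\nu\in\mbb Z[I]$ with $\sum\nu_i\alpha_i$, and put $|\nu|=\sum\nu_i$ and $d_i=(\check\alpha_i,\lambda)$. Let $\mbb A=\mbb Z[v,v^{-1}]$ and $\mbf A=\mbb Q(v)\cap\mbb Q[[v^{-1}]]$. The simple module with dominant highest weight $\zeta$ is $\Lambda_\zeta$.

The basis $\B$ consists of elements $b_1\diamondsuit_\zeta b_2\in\U1_\zeta$, with $b_1,b_2$ in the canonical basis $\mbf B$ of $\mbf f$. One has $b\diamondsuit_\zeta1=b^+1_\zeta$ and $1\diamondsuit_\zeta b=b^-1_\zeta$ \cite[25.2]{Lu}. Let $\tau$ be the anti-automorphism of $\U$ that fixes each $1_\zeta$ and exchanges $E_i$ with $F_i$. Since $\mbf B$ is stable under reversal of words \cite[14.4.3]{Lu}, $\tau$ sends $b\diamondsuit_\zeta1$, with $b\neq1$, to an element $1\diamondsuit_{\zeta'}b'$ with $b'\ne1$.

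\subsection{Crystals}\label{crystals}
Let $B$ be a weight basis of an integrable module, and write $\equiv$ for congruence modulo $v^{-1}\mbf AB$. We call $B$ \emph{crystalline} if the Kashiwara operators $\tilde e_i,\tilde f_i$ preserve $\mbf AB$, send $B$ to $B\cup\{0\}$ up to $\equiv$, and satisfy $\tilde f_ib\equiv b'\Leftrightarrow\tilde e_ib'\equiv b$ for $b,b'\in B$.

For dominant $\lambda',\lambda''$ with $\lambda''-\lambda'=\zeta$, let $N={}^\omega\!\Lambda_{\lambda'}\otimes\Lambda_{\lambda''}$, with its generator $\xi\otimes\eta$. We recall three facts \cite[20.2, 23.3.10, 24.3, 25.2.1]{Lu}.
\begin{itemize}
\item A vector of weight $\zeta$ in an integrable module is the image of $\xi\otimes\eta$ under a homomorphism from some such $N$.
\item The nonzero vectors $(b_1\diamondsuit_\zeta b_2)(\xi\otimes\eta)$ are distinct and form the canonical basis of $N$.
\item These vectors are congruent to $b_1^+\xi\otimes b_2^-\eta$, and this basis is crystalline.
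\end{itemize}

\begin{lem}\label{tensor}
Let $n=(b_1\diamondsuit_\zeta b_2)(\xi\otimes\eta)$ be nonzero.
\begin{enumerate}
\item[(a)] If $b_2\neq1$, then $\tilde e_in\not\equiv0$ for some $i$.
\item[(b)] If $b_1=b_2=1$ and $\zeta$ is dominant, then $\tilde e_in\equiv0$ for all $i$.
\item[(c)] If $\tilde e_in\not\equiv0$, then $n=\tilde f_i\tilde e_in$ holds exactly in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the tensor product rule
\[
\varepsilon_i(x\otimes y)=\max\{\varepsilon_i(y),\ \varepsilon_i(x)-(\check\alpha_i,\wt y)\}.
\]
For (c), let $N_r$ be spanned by the tensors $x\otimes y$ such that each of $\lambda'+\wt x$ and $\lambda''-\wt y$ involves at most $r$ simple roots other than $\alpha_i$, counted with multiplicity. This is a finite dimensional module for the copy of quantum $\mathfrak{sl}_2$ at $i$. It is stable under the quasi-$R$-matrix, which lowers $x$ and raises $y$. By the triangular characterization \cite[24.2.1, 24.3.3]{Lu}, it is spanned by canonical basis elements. So it is a based module, and it contains $n$ for large $r$.

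By \cite[27.1.8]{Lu}, the sum of the isotypic components of $N_r$ of highest weight at least $h$ is spanned by basis elements. These are necessarily the ones whose $i$-string has highest weight at least $h$. Since $n$ is not at the top of its string, it lies in components whose highest weights exceed the weight of $n$. Hence its string decomposition has no term killed by $E_i$, which is (c).
\end{proof}

The next lemma is a variant of \cite[16.2]{Lu}.

\begin{lem}\label{rankone}
Let $M$ be a module for quantum $\mathfrak{sl}_2$ with finitely many weights and with a weight basis $B$. Assume that the matrix entries of $E^{(n)}$ and $F^{(n)}$ lie in $\mbb N[v,v^{-1}]$ and are fixed by $v\mapsto v^{-1}$. Assume that $M$ has a bilinear form with values in $\mbb Q((v^{-1}))$ for which distinct weight spaces are orthogonal, $\langle b,b'\rangle\in\delta_{bb'}+v^{-1}\mbb Q[[v^{-1}]]$ on $B$, and
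\begin{equation}\label{adj}
\langle x,Fy\rangle=v^{1-s}\langle Ex,y\rangle,\qquad
\langle Fy,x\rangle=v^{1-s}\langle y,Ex\rangle
\end{equation}
for $y$ of weight $s$. Then $B$ is crystalline.
\end{lem}

\begin{proof}
We use induction on the largest weight $h$. Let $b\in B$ have weight $h$, and let $0\le n\le h$. By (\ref{adj}), $\langle F^{(n)}b,F^{(n)}b\rangle\in1+v^{-1}\mbb Q[[v^{-1}]]$. The coefficients of $F^{(n)}b$ are positive and bar-invariant, so $F^{(n)}b\in B$. Thus the isotypic component $M'$ of highest weight $h$ has a crystalline basis $B'\subseteq B$.

Let $M''$ be the sum of the other components. By (\ref{adj}) it is orthogonal to $M'$ on both sides. For $b\in B\setminus B'$, write $b=m'+m''$ accordingly. Pairing with $B'$ shows that $m'\in v^{-1}\mbf AB'$. So the vectors $m''$ form a basis $B''$ of $M''\simeq M/M'$ that satisfies the hypotheses. Moreover $\mbf AB=\mbf AB'\oplus\mbf AB''$ and $b\equiv m''$. The lemma follows.
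\end{proof}

\section{Preliminary, II}

\subsection{Complexes}\label{complexes}
We work over $k=\bar{\mbb F}_p$, with coefficients in $\Ql\simeq\mbb C$, where $l\ne p$. Our stacks are quotients of varieties by connected linear groups, defined over $\mbb F_p$. We use the constructible categories $\D^b\subset\D^-$ and the operations of \cite{LO}. On a smooth stack $\fX$, the complex $\Ql[\dim\fX]$ is perverse.

A \emph{constituent} of a complex is a simple subquotient of one of its perverse cohomology sheaves. An \emph{extension} of complexes always means a finite iterated extension. A bounded complex is \emph{arithmetic} if each constituent comes from a pure perverse sheaf over a finite field. This property is preserved by the operations used below whenever the result is bounded.

We use the theory of weights \cite[\S5]{BBD}, \cite{S}. In particular, smooth inverse images and projective direct images preserve semisimple arithmetic complexes. If $f$ is projective and $P$ is an arithmetic simple perverse sheaf, then $\pH^r(f_*P)\simeq\pH^{-r}(f_*P)$ by hard Lefschetz.

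For a complex $K$ on a variety $Y$ over $\mbb F_p$, let $t_K$ be its trace function on $Y(\mbb F_q)$, and put $\|t_K\|^2=\sum_y|t_K(y)|^2$. Suppose that $K$ is perverse and pure of weight $0$, and that its distinct geometric simple summands have multiplicities $m_a$. The orthogonality theorem \cite[\S1.7]{Katz} gives
\begin{equation}\label{katz}
\limsup_{q\to\infty}\|t_K\|^2=\sum m_a^2.
\end{equation}

\subsection{Induction and restriction}
Consider any quiver without loops, with vertex set $J$. Let $\fM_\alpha$ be its stack of representations of dimension $\alpha\in\mbb N[J]$. It has dimension $-\alpha\cdot\alpha/2$. Let $\fS_{\gamma,\beta}$ be the stack of pairs $X'\subseteq X$ with $\dim X'=\beta$ and $\dim X/X'=\gamma$. We have
\[
\fM_\gamma\times\fM_\beta\xleftarrow{\ \kappa\ }\fS_{\gamma,\beta}\xrightarrow{\ \sigma\ }\fM_{\gamma+\beta}.
\]
The map $\sigma$ is projective. The map $\kappa$ is a vector bundle followed by a gerbe for a unipotent group, and inverse image along the gerbe is an equivalence. If $r$ is the relative dimension of $\kappa$, put
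\[
\Ind_{\gamma,\beta}=\sigma_!\kappa^*[r],\qquad\Res_{\gamma,\beta}=\kappa_!\sigma^*[r].
\]
We abbreviate these to $\Ind_\beta$ and $\Res_\beta$. They preserve $\D^b$ and $\D^-$, and on both categories $\Res_\beta$ is left adjoint to $\Ind_\beta$. By base change, induction is associative and restriction is coassociative. Restriction is a hyperbolic localization, so it preserves semisimple arithmetic complexes \cite{Br}.

A product of stacks $\fM_\alpha$ is a stack of the same kind for a disjoint union of quivers. So everything below applies to one factor of a product, and operations in different factors commute.

The following is the geometric argument for Green's formula (\cite[13.1]{Lu}, \cite{Gr}, \cite{FLX}). We need it for arbitrary complexes.

\begin{lem}\label{mackey}
The complex $\Res_{\gamma',\beta'}\Ind_{\gamma,\beta}R$ is an extension of shifts of
\[
(\Ind_{\delta_4,\delta_2}\times\Ind_{\delta_3,\delta_1})(\Res_{\delta_4,\delta_3}\times\Res_{\delta_2,\delta_1})R,
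\]
with one term for each solution in $\mbb N[J]$ of
\[
\beta=\delta_1+\delta_2,\quad\gamma=\delta_3+\delta_4,\quad\beta'=\delta_1+\delta_3,\quad\gamma'=\delta_2+\delta_4.
\]
The shifts depend only on the dimension vectors.
\end{lem}

\begin{proof}
The composite functor is given by the stack of triples $(X,X',X'')$, where $X',X''\subseteq X$ have dimensions $\beta,\beta'$. Stratify it by $\delta_1=\dim X'\cap X''$. Choose $V=V^1\oplus V^2\oplus V^3\oplus V^4$ with $\dim V^a=\delta_a$, and place $X'$ on $V^1\oplus V^2$ and $X''$ on $V^1\oplus V^3$. The stratum $\mathfrak T$ is then a space of block matrices modulo a group of block matrices. In both, the allowed off-diagonal blocks are $12,13,24,34,14$.

Forgetting the block $14$ gives a map $c:\mathfrak T\to\mathfrak W$, where
\[
\mathfrak W=(\fS_{\delta_4,\delta_3}\times\fS_{\delta_2,\delta_1})\times_{\prod_a\fM_{\delta_a}}(\fS_{\delta_4,\delta_2}\times\fS_{\delta_3,\delta_1}).
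\]
This map is a vector bundle followed by a unipotent gerbe, so $c_!c^*$ is a shift. The maps from $\mathfrak T$ to $\fM_\gamma\times\fM_\beta$ and $\fM_{\gamma'}\times\fM_{\beta'}$ factor through $c$. Base change in the fibre product $\mathfrak W$ gives the stated term.
\end{proof}

\begin{lem}\label{fourier}
The Fourier--Deligne transform that reverses a set of arrows commutes with $\Ind$ and $\Res$.
\end{lem}

\begin{proof}
This is the argument of \cite[10.2]{Lu}. Let $W$ be the space of linear maps along the chosen arrows, $W_P$ its block triangular subspace, and $W_L$ the block diagonal quotient of $W_P$. The transform commutes with inverse image and proper direct image in the remaining directions. By \cite[1.2.2.4]{La}, it changes pull-push along $W_L\leftarrow W_P\to W$ into push-pull along $W_L^*\to W_P^*\leftarrow W^*$. The fibre product of the latter diagram is the block triangular subspace for the reversed arrows. Base change gives the claim for $\Ind$. No shift occurs, because the transform, normalized smooth inverse images and closed direct images are all perverse exact. The claim for $\Res$ follows by adjunction.
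\end{proof}

\section{Convolution product}

\subsection{Localization}
Fix $J_0\subseteq J$. Call a complex on $\fM_\alpha$ \emph{induced} if it has the form $\Ind_\beta R$ with $0\ne\beta\in\mbb N[J_0]$. Call it \emph{cuspidal} if it is killed by $\Res_\beta$ for all such $\beta$. By adjunction, there is no nonzero morphism in $\D^-$ from a cuspidal complex to an induced one.

Let $\N^+\subseteq\D^b(\fM_\alpha)$ be the thick subcategory generated by the complexes induced from $\D^b$. When $J_0=\{i\}$ we denote it by $\N_i$, and we speak of $i$-cuspidal complexes. In general, let $\N\subseteq\N^+$ be the thick subcategory generated by the $\N_i$ with $i\in J_0$.

\begin{prop}\label{cusp}
Every $K\in\D^b(\fM_\alpha)$ lies in a distinguished triangle
\[
K^c\to K\to K'\to
\]
in $\D^b$, where $K^c$ is cuspidal, and $K'$ is an extension of induced complexes $\Ind_\beta R$ with $R$ bounded and cuspidal in the first factor. If $K$ is arithmetic, so are $K^c$ and these $R$. If $K$ is mixed over $\mbb F_q$, the construction can be made over $\mbb F_q$; if $K$ has weights $\le0$, so does $K^c$.
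\end{prop}

\begin{proof}
Suppose that $K$ is not cuspidal. Choose $\beta\in\mbb N[J_0]$ with $R=\Res_\beta K\ne0$ and $|\beta|$ maximal. By coassociativity, $R$ is cuspidal in the first factor.

Let $\beta'\in\mbb N[J_0]$ with $|\beta'|\ge|\beta|$. In Lemma \ref{mackey} for $\Res_{\beta'}\Ind_\beta R$, all terms with $\delta_3\neq0$ vanish. If $\delta_3=0$, then $\beta'=\delta_1\le\beta$, so $\beta'=\beta$. Hence this complex is zero for $\beta'\neq\beta$, and is a shift of $R$ for $\beta'=\beta$.

Apply $\Res_\beta$ to the unit $K\to\Ind_\beta\Res_\beta K$. By the triangle identity, the result is a split monomorphism. Its source and target have the same finite number of constituents, so it is an isomorphism. Let $K_1$ be the fibre of the unit. Then $\Res_\beta K_1=0$, and $\Res_{\beta'}K_1\simeq\Res_{\beta'}K$ for the other $\beta'$ with $|\beta'|\geq|\beta|$. After finitely many such steps we reach a cuspidal complex.

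Each step uses only the functor $\sigma_!\kappa^!\kappa_!\sigma^*$. It is defined over $\mbb F_p$ and does not increase weights. This gives the remaining assertions.
\end{proof}

By the orthogonality noted above, the triangle is unique and functorial. The functor $K\mapsto K^c$ has kernel $\N^+$ and gives a fully faithful left adjoint of $\D^b\to\D^b/\N^+$. \emph{We identify $\D^b/\N^+$ with the category of bounded cuspidal complexes.} Also $\End(K^c)=\Hom(K^c,K)$. Hence a bounded extension of complexes induced from $\D^-$ lies in $\N^+$.

If $i$ is a source, let $\iota:U_\alpha\hookrightarrow\fM_\alpha$ be the open substack on which the sum $X(i)$ of the maps leaving $i$ is injective.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] If $i$ is a source and $J_0=\{i\}$, then $K^c=\iota_!\iota^*K$.
\item[(b)] A bounded complex is in $\N$ if and only if each constituent is in some $\N_i$ with $i\in J_0$.
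\item[(c)] An arithmetic complex is in $\N^+$ if and only if each constituent is.
\item[(d)] If $P\notin\N^+$ is an arithmetic simple perverse sheaf, then $P^c$ lies in perverse degrees $\le0$, and $\End(P^c)=\Ql$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A subrepresentation of dimension $ni$ is a subspace of $\ker X(i)$. So for $\beta=ni$ with $n\geq1$, the image of $\sigma$ lies in the complement of $U_\alpha$, with equality if $n=1$. No arrow ends at $i$, so $\kappa$ is a gerbe and $\kappa_!$ is an equivalence. Thus the $i$-cuspidal complexes are those vanishing outside $U_\alpha$.

(b) By (a) and Lemma \ref{fourier}, $\N_i$ is defined by a support condition after a Fourier transform. It is therefore closed under taking constituents.

(c) An arithmetic $K\in\N^+$ is, by Proposition \ref{cusp}, an extension of shifts of complexes $\Ind_\beta P$ with $P$ simple and arithmetic. These are semisimple, and their summands lie in $\N^+$. The converse is clear.

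(d) By (c), $P$ occurs once in $P^c$, in degree $0$, and all other constituents are in $\N^+$. So the map $P^c\to{}^p\tau_{>0}P^c$ is zero, and its target vanishes. Now $\End(P^c)=\Hom(\pH^0(P^c),P)$ has dimension one.
\end{proof}

The objects $P^c$ in (d) are the \emph{simple perverse sheaves} of the localization that we shall use. Finite direct sums of their shifts are called \emph{semisimple}. By (d) and the Krull--Schmidt theorem, such a decomposition is unique, and a summand of a semisimple object is semisimple.

\subsection{Double framed representation variety}
Fix an orientation $\Omega$ of $\Gamma$, with arrows $h:h'\to h''$. For $I$-graded spaces $D,V$ of dimensions $d,\nu$, put
\[
\mbf E=\bigoplus_{h\in\Omega}\Hom(V_{h'},V_{h''})\oplus\bigoplus_{i\in I}\Hom(V_i,D_i),\qquad G_V=\prod_{i\in I}\mathrm{GL}(V_i).
\]
Points of $\mbf E$ are written $X=(x,w)$. Let
\[
\fX_\nu=[\mbf E/G_D\times G_V],\qquad\fX_{\nu,\nu'}=\fX_\nu\times_{BG_D}\fX_{\nu'}.
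\]
The stack $\fX_{\nu,\nu'}$ is $\fM_{(\nu,d,\nu')}$ for the quiver made of a left and a right copy of $\Omega$, both mapping to one set of framing vertices. We take $J_0=I^l\sqcup I^r$, the vertices of the two copies. By Lemmas \ref{fourier} and \ref{basic}(a), $\N$ is then the subcategory used in \cite{Li}.

The words \emph{left} and \emph{right} refer to the choices $I^l$ and $I^r$ for $J_0$. Left operations commute with right ones. So an induced complex is left induced or right induced, and cuspidal means both left and right cuspidal.

\subsection{Convolution and generators}\label{conv}
For $K\in\D^-(\fX_{\nu,\nu'})$ and $L\in\D^-(\fX_{\nu',\nu''})$, put
\[
K*L=p_{13!}(p_{12}^*K\otimes p_{23}^*L)[-\dim\fX_{\nu'}],
\]
where the $p_{st}$ are the projections of the triple fibre product over $BG_D$. By base change and the projection formula, $*$ is associative. Its units are $\mbf 1_\nu=\Delta_!\Ql[\dim\fX_\nu]$, where $\Delta:\fX_\nu\to\fX_{\nu,\nu}$ is the diagonal. The transposition $K\mapsto K^t$ of the two factors reverses products.

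Left induction and restriction commute with $-*L$, and right ones commute with $K*-$. In particular, cuspidal complexes are closed under $*$. This defines the convolution product of the localization. As in \cite{Li}, it takes values a priori in $\D^-$.

Let $\fZ$ be the stack of inclusions $X^1\subseteq X^2$ of framed representations of dimensions $(\nu,d)$ and $(\nu+ni,d)$. Let $\pi:\fZ\to\fX_{\nu,\nu+ni}$ be the natural map. For $\mu=\lambda-\nu$ put
\[
\II_\mu=(\mbf 1_\nu)^c,\quad
\EE^{(n)}_{\mu,\mu-n\alpha_i}=(\pi_!\Ql[\dim\fZ])^c,\quad
\FF^{(n)}_{\mu-n\alpha_i,\mu}=(\EE^{(n)}_{\mu,\mu-n\alpha_i})^t.
\]
Generators involving a weight outside $\lambda-\mbb N[I]$ are zero. Shifting every complex on $\fX_{\nu,\nu'}$ by $[-\dim\fX_\nu]$ recovers the normalization of \cite{Li}. In Theorem \ref{B}, $\II_\mu$ means the image of $\mbf 1_\nu$ modulo $\N$.

\begin{lem}\label{action}
\begin{enumerate}
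\item[(a)] If $K$, $L$ and $K*L$ are bounded and $L$ is cuspidal, then $K^c*L\simeq(K*L)^c$. In particular, the $\II_\mu$ are units for cuspidal complexes.
\item[(b)] If $\II_{\lambda-\nu}=0$, then every left cuspidal complex on $\fX_{\nu,\nu'}$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be left cuspidal. By the projection formula, the convolution of a right induced complex with $L$ depends on $L$ only through a left restriction of $L$. Hence it is zero. So the cone of $K^c*L\to K*L$ is an extension of left induced complexes. In (a), $K^c*L$ is cuspidal, and the uniqueness of the triangle gives the claim. In (b), take $K=\mbf 1_\nu$. Then $L$ is both left cuspidal and an extension of left induced complexes, so it is zero.
\end{proof}

\begin{rem}
In \cite{Li} the tensor product in the convolution formula is taken in the quotient category. We take it between the left adjoint lifts, because $\N$ need not be a tensor ideal. For example, let $\Omega$ be $1\to2$, with $d=(1,0)$ and $\nu=(1,1)$. The constant sheaf on $\fX_{\nu,0}$ lies in $\N_2$, but the quotient is nonzero by Theorem \ref{A}. For this reason we prove the relations afresh. On monomials $\FF\cdots\FF\EE\cdots\EE$, Lemmas \ref{action} and \ref{stable} show that our product is the image of the unlocalized convolution, as in \cite[Proposition 6.2]{Li}. The statement of Theorem \ref{B} involves no product.
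\end{rem}

\section{The complex $\II_\mu$}

\begin{lem}\label{boundary}
The cone of $\Delta_!\Ql\to\Delta_*\Ql$ on $\fX_{\nu,\nu}$ lies in $\N^+$.
\end{lem}

\begin{proof}
Let $V^1,V^2$ be two copies of $V$. Let $\mbf P$ be the projective space of pairs $[\rho:t]$, where $\rho:V^1\to V^2$ is a graded linear map and $t\in k$. It contains $G_V$ as the open set where $t\neq0$ and $\rho$ is invertible. In $\mbf E\times\mbf E\times\mbf P$ consider the equations
\begin{equation}\label{closure}
\rho x^1=x^2\rho,\qquad tw^1=w^2\rho.
\end{equation}
Let $\mbf Z$ be their solution set over $G_V$, and let $u$ be its inclusion. The projection $\mbf Z\to\mbf E\times\mbf E$ presents $\Delta$. So our cone is the direct image of the equivariant complex $C=\mathrm{cone}(u_!\Ql\to u_*\Ql)$. This complex vanishes over $G_V$, and its support satisfies (\ref{closure}).

On an affine chart of $\mbf P$, normalize $(\rho,t)$ by a linear form. The vector group $Y=\bigoplus_{h\in\Omega}\Hom(V^2_{h'},V^1_{h''})$ acts over this chart by
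\[
(x^1,x^2)\mapsto(x^1+y\rho,\ x^2+\rho y),
\]
and it preserves $\mbf Z$. Hence the restriction of $C$ to the fibre over any point of $\mbf P$ is $Y$-equivariant. We partition $\mbf P\setminus G_V$ into invariant strata of two kinds.

First, let $t\ne0$ and $\dim\ker\rho=\beta\neq0$. By (\ref{closure}), $C$ is supported where $\ker\rho$ is stable under $x^1$ and killed by $w^1$. The quotient stack of this locus is $\fS\times_{\mathfrak Y}\mathfrak O$. Here $\kappa:\fS\to\mathfrak Y=\fX_{\nu-\beta,\nu}\times\fM_\beta$ is the map used for left induction, and $\mathfrak O\to\mathfrak Y$ records a graded injection $V^1/\ker\rho\to V^2$. The fibres of the vector bundle underlying $\kappa$ are the cosets of
\[
\bigoplus_{h\in\Omega}\Hom\bigl((V^1/\ker\rho)_{h'},(\ker\rho)_{h''}\bigr)
\]
in the variable $x^1$. These are the orbits of the subgroup $\{y\in Y\mid\rho y=0\}$, so $C$ is constant on them. A complex that is constant on the fibres of a vector bundle $f$ is an inverse image, since the unit $\mathrm{id}\to f^!f_!$ is an isomorphism on each fibre. Thus, on this stratum, $C$ is pulled back from $\mathfrak O$. By base change, its direct image with compact support is left induced.

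Second, let $t=0$ and $\dim\im\rho=\beta$, which is nonzero. By (\ref{closure}), $C$ is supported where $\im\rho$ is stable under $x^2$ and killed by $w^2$. Repeat the argument with right induction, letting $\mathfrak O$ record a surjection $V^1\to\im\rho$ up to scalar. The subgroup $\{y\mid y\rho=0\}$ fixes $x^1$ and translates $x^2$ by all maps from $V^2/\im\rho$ to $\im\rho$. So this stratum contributes a right induced complex.

The cone is an extension of these finitely many contributions.
\end{proof}

\subsection{Hall algebras}\label{hall}
Let $H$ be the Hall algebra of complex functions for a quiver over $\mbb F_q$, where the right factor of a product is the subrepresentation. By Green's theorem \cite{Gr}, it is a connected graded bialgebra in the twisted sense. Its product and coproduct are adjoint, and up to nonzero scalars they are the maps induced on trace functions by $\Ind$ and $\Res$.

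Let $C$ be a graded sub-bialgebra with augmentation ideal $C_+$, and write $\ch$ for the graded dimension. Then
\begin{equation}\label{free}
\ch H=\ch(H/HC_+)\cdot\ch C.
\end{equation}
We recall the argument of \cite[4.4]{MM}. Homogeneous lifts $x_a$ of a basis of $H/HC_+$ generate $H$ as a right $C$-module. Given a relation $\sum x_ac_a=0$ with all $c_a\ne0$, apply the coproduct and project the first factor to $H/HC_+$. The terms of largest degree in that factor give $\sum x_a\otimes c_a=0$, summed over the $x_a$ of largest degree. This is impossible, so $H$ is free over $C$.

By the Krull--Schmidt theorem, $\ch H=\prod_\alpha(1-z^\alpha)^{-I_\alpha(q)}$, where $I_\alpha(q)$ counts the indecomposables of dimension $\alpha$. Let $A_\alpha(q)\le I_\alpha(q)$ count the absolutely indecomposable ones. The two numbers agree when $\alpha$ is indivisible. By Kac \cite{K83}, $A_\alpha$ is zero unless $\alpha$ is a root, and is then a monic polynomial of degree $1-\alpha\cdot\alpha/2$.

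Let $\mathcal H_\nu$ be the space of $G_V(\mbb F_q)$-invariant functions on $\mbf E(\mbb F_q)$. Let $\mathcal H'_\nu$ be the span of the functions induced from nonzero unframed subrepresentations. For related counts of cuspidal functions, see \cite{BS}.

\begin{lem}\label{count}
The codimension of $\mathcal H'_\nu$ in $\mathcal H_\nu$ is zero if $\lambda-\nu\notin\wt(\lambda)$. Otherwise it is a monic polynomial in $q$ of degree $\dim\mbf E-\dim G_V$.
\end{lem}

\begin{proof}
Following Crawley-Boevey \cite{CB}, add a vertex $\infty$ and $d_i$ arrows $i\to\infty$ for each $i$. In the Hall algebra of this quiver, $\mathcal H_\nu$ is the component of degree $(\nu,1)$. Apply (\ref{free}) with $C$ the part of degree $0$ at $\infty$. The codimension is then $I_{(\nu,1)}(q)=A_{(\nu,1)}(q)$.

In the Kac--Moody algebra of the new graph, the root spaces of degree $-1$ at $\infty$ form an integrable highest weight module for the original algebra, generated by $f_\infty$. This is the simple module of highest weight $\lambda$ \cite[10.4]{K90}. So $(\nu,1)$ is a root exactly when $\lambda-\nu\in\wt(\lambda)$, and Kac's theorem applies.
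\end{proof}

\begin{thm}\label{unit}
$\II_\mu$ is a simple perverse sheaf if $\mu\in\wt(\lambda)$, and is zero otherwise.
\end{thm}

\begin{proof}
Let $\mu=\lambda-\nu$. We work with the underlying complexes on $\mbf E\times\mbf E$ over $\mbb F_p$, shifted so that perversity is the usual one. The map $\pi:\mbf Z\simeq\mbf E\times G_V\to\mbf E\times\mbf E$ is affine. Put $m=\dim\mbf Z$ and
\[
K_!=\pi_!\Ql[m](m/2),\qquad K_*=\pi_*\Ql[m](m/2).
\]
Then $K_!$ represents $\mbf 1_\nu$. It lies in perverse degrees $\ge0$ and has weights $\le0$. The complex $K_*$ lies in perverse degrees $\le0$ and has weights $\geq0$. So the image $P$ of $\pH^0(K_!)\to\pH^0(K_*)$ is pure of weight $0$, and is geometrically semisimple.

By Lemmas \ref{boundary} and \ref{basic}(c), the sheaves $\pH^r(K_!)$ for $r>0$ and the kernel of $\pH^0(K_!)\to P$ lie in $\N^+$. Hence $\II_\mu\simeq P^c$. It remains to find the number $n$ of simple summands of $P$ outside $\N^+$.

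Construct $L=(K_!)^c$ over $\mbb F_p$. View trace functions as matrices indexed by $\mbf E(\mbb F_q)$. We have
\[
t_{K_!}(X^1,X^2)=\pm q^{-m/2}\,\#\{g\in G_V(\mbb F_q)\mid gX^1=X^2\}.
\]
This is $\pm q^{-m/2}|G_V(\mbb F_q)|$ times the orthogonal projector onto $\mathcal H_\nu$. By construction, $t_{K_!}-t_L$ lies in $\mathcal H'_\nu\otimes\mathcal H_\nu+\mathcal H_\nu\otimes\mathcal H'_\nu$. Since $L$ is cuspidal, $t_L$ is orthogonal to this subspace. Therefore $t_L$ is the same scalar times the orthogonal projector onto $\mathcal H_\nu\cap(\mathcal H'_\nu)^\perp$, and
\[
\|t_L\|^2=q^{-m}|G_V(\mbb F_q)|^2\dim(\mathcal H_\nu/\mathcal H'_\nu).
\]
By Lemma \ref{count}, this tends to $1$ if $\mu\in\wt(\lambda)$, and is $0$ otherwise.

The complex $L$ has weights $\le0$ by Proposition \ref{cusp}, and lies in perverse degrees $\le0$ by Lemma \ref{basic}(d). So the weight-graded pieces of its perverse cohomology sheaves have negative weight, except for $M=\mathrm{gr}^W_0\,\pH^0(L)$. By (\ref{katz}), $\|t_L-t_M\|\to0$.

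The map $\pH^0(L)\to P$ factors through $M$, and its cokernel is in $\N^+$. So $M$ has at least $n$ geometric simple summands, and (\ref{katz}) gives $n\le\lim\|t_L\|^2$. If $\mu\notin\wt(\lambda)$, then $n=0$. If $\mu\in\wt(\lambda)$, then $n\le1$ and $L\neq0$, so $n=1$.
\end{proof}

\section{Defining relation}

\subsection{The functors $E$ and $F$}\label{EF}
Return to a general quiver, and let $i\in J_0$. Let $\pi_1$ and $\pi_2$ be the maps from $\fS=\fS_{ni,\alpha}$ to $\fM_\alpha$ and $\fM_{\alpha+ni}$. Put
\[
s=-\alpha\cdot i,\qquad e=\dim\fS-\dim\fM_\alpha,\qquad f=\dim\fS-\dim\fM_{\alpha+ni},
\]
so that $e-f=n(s-n)$. Define
\begin{align*}
F_i^{(n)}K&=\pi_{2!}\pi_1^*K[e]=\Ind_{ni,\alpha}(\Ql[-n^2]\boxtimes K),\\
\hat E_i^{(n)}K&=\pi_{1!}\pi_2^*K[f]=\mathrm{pr}_!\Res_{ni,\alpha}K[-ns],
\end{align*}
where $\mathrm{pr}$ is the projection to $\fM_\alpha$. Let $E_i^{(n)}$ be $\hat E_i^{(n)}$ preceded by the functor $K\mapsto K^c$ for $J_0=\{i\}$. By Lemma \ref{fourier}, these functors commute with changes of orientation.

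Choose the orientation so that $i$ is a source. Then $U_\alpha$ is the bundle of $\alpha_i$-dimensional subspaces in a vector bundle $\mathcal W$ of rank $m=s+2\alpha_i$. Here $\alpha_i$ is the $i$-th coordinate of $\alpha$, and the base is a representation stack of the quiver with $i$ removed. The stack $\pi_2^{-1}(U_{\alpha+ni})$ is the bundle of two-step flags in $\mathcal W$. It is smooth and projective over $U_\alpha$ and $U_{\alpha+ni}$, of relative dimensions $e$ and $f$. Let $\mathsf E^{(n)}$ and $\mathsf F^{(n)}$ be given by the same formulas on this flag bundle. Base change and Lemma \ref{basic}(a) give
\begin{equation}\label{grass}
E_i^{(n)}=\iota_!\mathsf E^{(n)}\iota^*,\qquad\iota^*F_i^{(n)}=\mathsf F^{(n)}\iota^*.
\end{equation}
In particular, $E_i^{(n)}$ preserves $\D^b$ and kills $\N_i$.

Over a point, the kernels of the composites of $\mathsf E^{(n)}$ and $\mathsf F^{(n)}$ are semisimple $\mathrm{GL}_m$-equivariant complexes on products of two Grassmannians. By \cite{BLM}, their classes satisfy the relations of integral modified quantum $\mathfrak{sl}_2$, with $v=[1]$ and with $U_\alpha$ in weight $s$. Twist these kernels by the frame bundle of $\mathcal W$. Then every relation among monomials, written with coefficients in $\mbb N[v,v^{-1}]$ on both sides, lifts to an isomorphism of functors.

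\begin{lem}\label{stable}
\begin{enumerate}
\item[(a)] $F_i^{(n)}$ preserves $\N$ and $\N^+$.
\item[(b)] $E_i^{(n)}$ preserves $\N^+$.
\item[(c)] If $j\ne i$ and $K$ is $i$-cuspidal, then $E_iF_jK$ is a shift of $F_jE_iK$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the associativity of induction.

For (b), let $\mathcal A$ be the class of extensions of complexes $\Ind_\beta R$ with $R$ bounded and $\beta\in\mbb N[J_0]\setminus\mbb Ni$. On a product with an auxiliary factor $\fM_{ri}$, define $\mathcal A$ using the main factor. Since $\N^+$ is generated by $\N_i$ and $\mathcal A$, it suffices to treat $K\in\mathcal A$. By Lemma \ref{mackey}, both $\Res_{\gamma,ri}$ and $\Res_{ri,\gamma}$ preserve $\mathcal A$, because they only subtract a multiple of $i$ from $\beta$. By associativity, $\Ind_{\gamma,ri}$ preserves $\mathcal A$ too. So the $i$-cuspidal complex constructed from $K$ in Proposition \ref{cusp} lies in $\mathcal A$, and so does its image under $\Res_{ni,\alpha}$. Finally, $\mathrm{pr}_!$ commutes with induction in the main factor. Thus $E_i^{(n)}K$ is a bounded extension of complexes induced from $\D^-$, and lies in $\N^+$.

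For (c), Lemma \ref{mackey} has at most one term for $\Res_{ri}F_jK$, and this term involves $\Res_{ri}K$. So $F_jK$ is $i$-cuspidal. The same lemma has at most one term for $\hat E_iF_jK$, which is a shift of $F_j\hat E_iK$.
\end{proof}

\subsection{The module $\VV$}
Let $\PP$ be the set of isomorphism classes of arithmetic simple perverse sheaves outside $\N^+$, on all the stacks $\fX_{\nu,\nu'}$. Let $\VV$ be the free $\mbb A$-module on $\PP$. It is the split Grothendieck group of the semisimple objects of the localization, with $v=[1]$. Give the sheaves on $\fX_{\nu,\nu'}$ the weight $\lambda-\nu$.

Apply Section \ref{EF} at the vertices of $I^l$, where $s=(\check\alpha_i,\lambda-\nu)$. By the projection formula and Lemma \ref{action}(a), a bounded cuspidal complex $K$ satisfies
\begin{equation}\label{leftmult}
\EE^{(n)}*K\simeq(E_i^{(n)}K)^c,\qquad\FF^{(n)}*K\simeq(F_i^{(n)}K)^c,
\end{equation}
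where the generators have the appropriate weights.

\begin{prop}\label{module}
The functors (\ref{leftmult}) preserve semisimple objects and make $\VV$ an integrable $\UA$-module. Their matrix entries in the basis $\PP$ are bar-invariant, and $\PP$ is crystalline.
\end{prop}

\begin{proof}
Fix $i$, and make it a source. Fix $\nu'$ and the $\nu_j$ for $j\neq i$, and let $\nu_i$ vary. Let $M$ be the free $\mbb A$-module on the arithmetic simple perverse sheaves on the resulting stacks $U_\alpha$. By Section \ref{complexes}, the functors $\mathsf E^{(n)}$ and $\mathsf F^{(n)}$ preserve semisimple arithmetic complexes, and they act on $M$ by positive bar-invariant matrices. They satisfy the $\mathfrak{sl}_2$ relations, and the weights of $M$ lie between $-m$ and $m$.

Define a bilinear form on $M$ by
\[
\langle P,P'\rangle=\sum_r\dim\Hom(P,P'[r])\,v^{-r}\ \in\ \delta_{PP'}+v^{-1}\mbb N[[v^{-1}]].
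\]
Both projections of the flag bundle are smooth and projective, and $e-f=s-1$ when $n=1$. So $\mathsf F$, starting in weight $s$, has left adjoint $\mathsf E[s-1]$ and right adjoint $\mathsf E[1-s]$. Together with the bar-invariance of the matrices, this gives (\ref{adj}). By Lemma \ref{rankone}, the basis of $M$ is crystalline.

The functor $\iota^*$ identifies $\D^b/\N_i$ with $\D^b(U_\alpha)$. By (\ref{grass}) and Lemma \ref{stable}, the restrictions of the simple sheaves in $\N^+$ span a submodule of $M$. The quotient is the corresponding part of $\VV$, and it inherits all the properties just proved.

For $i\ne j$ and $P\in\PP$, the classes $E_iF_jP$ and $F_jE_iP$ differ by a power of $v$, by Lemma \ref{stable}(c). Both have bar-invariant coefficients, so they are equal. Finally, the quantum Serre relations follow from the other relations on any module that is integrable for each $i$ \cite[Appendix B]{KMPY}.
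\end{proof}

\section{Algebra $\KK_d$}

\subsection{The homomorphism $\Psi_d$}
A \emph{monomial} is a convolution product of generators. By Theorem \ref{unit} and Proposition \ref{module}, every monomial is bounded and semisimple. This proves Theorem \ref{A}(2).

Let $\BB_d\subseteq\PP$ be the set of simple sheaves occurring in monomials, and let $\KK_d\subseteq\VV$ be its span. A product of two elements of $\BB_d$ is, up to shift, a summand of a monomial. So convolution makes $\KK_d$ an algebra. Define
\[
\Psi_d(u)=u\cdot[\II_\zeta]\qquad\text{for }u\in\UA1_\zeta.
\]
By (\ref{leftmult}), $\Psi_d$ sends a product of divided powers to the class of the corresponding monomial. Hence it is an algebra homomorphism $\UA\to\KK_d$, and $\Psi_d(\tau u)=\Psi_d(u)^t$.

\begin{thm}
$\Psi_d$ restricts to a bijection $\B\setminus\ker\Psi_d\to\BB_d$. In particular, $\Psi_d$ is surjective.
\end{thm}

\begin{proof}
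Let $b=b_1\diamondsuit_\zeta b_2$ with $\Psi_d(b)\neq0$. Then $b\in1_{\lambda-\nu}\U1_{\lambda-\nu'}$ for some $\nu,\nu'\in\mbb N[I]$. Call $|\nu|+|\nu'|$ the \emph{height} of $b$. By Section \ref{crystals}, there is a homomorphism $\phi:N\to\mbb Q(v)\otimes\VV$ with
\[
\phi(u(\xi\otimes\eta))=\Psi_d(u)\qquad\text{for }u\in\UA1_\zeta.
\]
It commutes with the Kashiwara operators. The vector $n=b(\xi\otimes\eta)$ is nonzero, so it is a canonical basis element of $N$.

We first show that $\Psi_d(b)\in\PP$, by induction on the height. Suppose that $b_2\ne1$. By Lemma \ref{tensor}, there are a vertex $i$ and a canonical basis element $n'$ with $\tilde e_in\equiv n'$ and $n=\tilde f_i\tilde e_in$. By induction, $\phi$ sends every canonical basis element with the weight of $n'$ into $\PP\cup\{0\}$. Therefore $\phi(\tilde e_in)\equiv\phi(n')$, and
\[
\Psi_d(b)=\tilde f_i\phi(\tilde e_in)\equiv\tilde f_i\phi(n')\equiv P
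\]
for some $P\in\PP\cup\{0\}$. The element $b$ is integral and bar-invariant, and $[\II_\zeta]\in\PP$. By Proposition \ref{module}, the coefficients of $\Psi_d(b)-P$ are bar-invariant Laurent polynomials. They also lie in $v^{-1}\mbf A$, so they vanish.

If $b_2=1$ and $b_1\neq1$, then $\tau b$ has the same height and falls under the case just treated, by Section \ref{mqa}. So $\Psi_d(b)=\Psi_d(\tau b)^t\in\PP$. If $b_1=b_2=1$, the claim is Theorem \ref{unit}.

Next, suppose that $\Psi_d(b)=\Psi_d(c)\neq0$ with $c\in\B$. We show that $b=c$, again by induction on the height. The two elements have the same left and right weights. Put $m=c(\xi\otimes\eta)$. We now know that $\phi$ maps the crystal lattice of $N$ into $\mbf A\PP$. If $b_2\neq1$, take $i$ and $n'$ as above. Then $\phi(n')\ne0$ and
\[
\phi(\tilde e_im)=\phi(\tilde e_in)\equiv\phi(n').
\]
So $\tilde e_im$ is congruent to a canonical basis element $m'$ with $\phi(m')=\phi(n')$. By induction $m'=n'$, whence $m=n$ and $b=c$. By symmetry, we are left with $b=b_1\diamondsuit_\zeta1$ and $c=c_1\diamondsuit_\zeta1$, where $b_1$ and $c_1$ have the same degree. If this degree is zero, then $b=c$. Otherwise, apply the previous case to $\tau b$ and $\tau c$.

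Finally, each $P\in\BB_d$ occurs in the class of a monomial. That class is a linear combination of elements of $\Psi_d(\B)\subseteq\BB_d\cup\{0\}$. So $P$ is one of them.
\end{proof}

This proves Theorem \ref{A}(3). Let $\mbf J_\lambda$ be the ideal of $\U$ generated by the $1_\mu$ with $\mu\notin\wt(\lambda)$. In finite type, $\U/\mbf J_\lambda$ is a generalized $q$-Schur algebra in the sense of \cite{D}. We use the same name in all types.

\begin{prop}
The map $\Psi_d$ induces an isomorphism $\U/\mbf J_\lambda\simeq\mbb Q(v)\otimes\KK_d$. Moreover, $\bigcap_\lambda\mbf J_\lambda=0$ if and only if $\Gamma$ is of finite type.
\end{prop}

\begin{proof}
By Theorem \ref{unit}, $\Psi_d$ kills $\mbf J_\lambda$. The left module $\U/\mbf J_\lambda$ has its weights in $\wt(\lambda)$. It is therefore integrable, and by \cite[6.2.2]{Lu} it is a sum of modules $\Lambda_\zeta$ with $\zeta\in\wt(\lambda)$ dominant.

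Conversely, let $\zeta\in\wt(\lambda)$ be dominant. By Lemma \ref{tensor}(b), the basis element $[\II_\zeta]$ satisfies $\tilde e_i[\II_\zeta]\equiv0$ for all $i$. A crystal basis of a sum of highest weight modules is isomorphic to the sum of their standard crystal bases \cite[Theorem 3]{Ka91}. So $\Lambda_\zeta$ occurs in $\mbb Q(v)\otimes\KK_d[\II_\zeta]$. An element of $\ker\Psi_d$ thus kills all these $\Lambda_\zeta$. It then kills $\U/\mbf J_\lambda$, and so lies in $\mbf J_\lambda$.

In finite type, an element of $\bigcap\mbf J_\lambda$ kills every $\Lambda_\lambda$, and hence every module $N$ of Section \ref{crystals}. So it is zero. In infinite type, there is a nonzero $\beta\in\mbb N[I]$ with $\beta\cdot i\le0$ for all $i$. Then $\check\beta=\sum\beta_i\check\alpha_i$ is nonnegative on every weight $\lambda-\nu$. Any $1_\mu$ with $(\check\beta,\mu)<0$ lies in all the $\mbf J_\lambda$.
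\end{proof}

This proves Theorem \ref{A}(4) and (5).

\section{Relation with the work \cite{Li}}

In this section $\fM_\beta$, for $\beta\in\mbb N[I]$, is a stack of unframed representations of $(\Gamma,\Omega)$. The set $\Sigma$ is stable under the Weyl group, and is empty exactly in finite type. It contains every nonzero $\beta\in\mbb N[I]$ with $\beta\cdot i\le0$ for all $i$, because the connected components of such a $\beta$ are imaginary roots \cite[5.2, 5.3]{K90}.

\begin{lem}\label{unframed}
Let $\beta\in\mbb N[I]$ be nonzero.
\begin{enumerate}
\item[(a)] If $\beta\notin\Sigma$, then every bounded complex on $\fX_{\nu,\nu'}\times\fM_\beta$ lies in the subcategory $\N$ of the last factor.
\item[(b)] If $\beta\in\Sigma$, then $\Delta_!\Ql$ on $\fM_\beta\times\fM_\beta$ does not lie in the subcategory $\N$ formed from both factors.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use induction on $|\beta|$. There is a vertex $i$ with $n=\beta\cdot i>0$. For any $K$, the complex $E_i^{(n)}K$ has the reflected dimension vector $\beta-ni$ in the last factor. This vector is nonzero and lies outside $\Sigma$. So $E_i^{(n)}K$ lies in $\N$ by induction, or is zero if $\beta-ni\notin\mbb N[I]$. By Lemma \ref{stable}(a), $F_i^{(n)}E_i^{(n)}K\in\N$. The relation
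\[
F^{(n)}E^{(n)}1_{-n}=\sum_{t=0}^n\begin{bmatrix}n\\t\end{bmatrix}E^{(n-t)}F^{(n-t)}1_{-n}
\]
and Section \ref{EF} show that $K$ is a summand of this complex modulo $\N_i$. Hence $K\in\N$.

(b) Let $H$ be the Hall algebra of $(\Gamma,\Omega)$, and let $C$ be the sub-bialgebra generated by the one-dimensional representations. Take $q$ large. By the Ringel--Green theorem \cite{Gr}, we have $\ch C=\prod(1-z^\alpha)^{-m_\alpha}$ in degrees $\le\beta$, where $m_\alpha$ is the root multiplicity. In these degrees, (\ref{free}) gives
\[
\ch(H/HC_+)=\prod_\alpha(1-z^\alpha)^{-(I_\alpha(q)-m_\alpha)}.
\]
By Kac's theorem, for large $q$ and $\alpha\le\beta$, the number $I_\alpha(q)-m_\alpha$ is nonnegative, and is positive if $\alpha$ is an imaginary root. Therefore $(H/HC_+)_\beta\ne0$.

Suppose that $\Delta_!\Ql\in\N$. Choose $q$ so that its constituents over $\mbb F_q$ are geometrically simple. Each lies in some $\N_j$ by Lemma \ref{basic}(b). By Proposition \ref{cusp} with $J_0=\{j\}$, its trace function lies in $HC_+\otimes H+H\otimes HC_+$. But the trace function of $\Delta_!\Ql$ is a nonzero multiple of the orthogonal projector onto $H_\beta$. Compressing it to the orthogonal complement of $(HC_+)_\beta$ shows that this complement is zero. This is a contradiction.
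\end{proof}

\subsection{Proof of Theorem \ref{B}}
The implication (d)$\Rightarrow$(b) is Theorem \ref{unit}, and (b)$\Rightarrow$(a) is clear.

\medskip
(c)$\Rightarrow$(d). Let $K$ be a bounded left induced complex on $\fX_{\nu,\nu'}$, for any $\nu'$. Apply Proposition \ref{cusp} with $J_0=I^l$. Then $K$ is an extension of complexes $\Ind_\beta R$, where $\beta\neq0$ and the complex $R$ on $\fX_{\nu-\beta,\nu'}\times\fM_\beta$ is left cuspidal in the first factor.

If $\beta\notin\Sigma$, then $\Ind_\beta R\in\N$, by Lemma \ref{unframed}(a) and associativity. If $\beta\in\Sigma$, then $\II_{\mu+\beta}=0$ by (c) and Theorem \ref{unit}. Lemma \ref{action}(b), applied over each point of $\fM_\beta$, then gives $R=0$. So $K\in\N$. Taking $\nu'=\nu$ and transposing, we obtain (d).

In finite type, this argument gives $\N=\N^+$ on every $\fX_{\nu,\nu'}$. Together with Proposition \ref{cusp} and Section \ref{conv}, it completes the proof of Theorem \ref{A}(1).

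\medskip
(a)$\Rightarrow$(c). Suppose that $\beta\in\Sigma$ and $\mu+\beta\in\wt(\lambda)$. Put $\gamma=\nu-\beta$. Restriction by $\beta$ on both sides gives a functor
\[
T:\D^b(\fX_{\nu,\nu})\to\D^b(\mathfrak Y),\qquad\mathfrak Y=\fX_{\gamma,\gamma}\times(\fM_\beta\times\fM_\beta).
\]
By Theorem \ref{unit}, $\mbf 1_\gamma$ has a constituent $P\notin\N^+$. By Lemma \ref{unframed}(b), the complex $\Delta_!\Ql$ on $\fM_\beta\times\fM_\beta$ has a constituent $P'\notin\N$. Put $S=P\boxtimes P'$. Restricting to a point of one factor, we see that $S$ lies neither in the subcategory $\N^+$ of the first factor nor in the subcategory $\N$ of the second. We make two observations.

\begin{itemize}
\item[(i)] If $K\in\N$, then $S$ is not a constituent of $TK$. Indeed, by Lemma \ref{mackey}, $T\Ind_{nj}R$ is an extension of complexes lying in $\N_j$ for one of the two factors. These categories are closed under taking constituents.

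\item[(ii)] The complex $T\mbf 1_\nu$ is an extension of a shift of $\mbf 1_\gamma\boxtimes\Delta_!\Ql$ and of complexes without the constituent $S$. Indeed, up to shift, it is the direct image with compact support of the constant sheaf on the stack of triples $(X,X',X'')$. Here $X$ is framed, and $X',X''\subseteq X$ are unframed of dimension $\beta$. Stratify as in Lemma \ref{mackey}. The stratum $X'=X''$ gives the first term. Any other stratum can be replaced by the stack $\mathfrak W$, with $\delta_3\ne0$. This stack is a base change of $\kappa:\fS_{\delta_4,\delta_3}\to\fM_{\delta_4}\times\fM_{\delta_3}$, so its contribution is induced in the variable $X/X'$. It is also arithmetic, and Lemma \ref{basic}(c) applies.
\end{itemize}

The scalars $\mbb G_m$ in the group of the first copy of $\fM_\beta$ act trivially on the variety presenting $\mathfrak Y$. Dividing the group by them gives a $\mbb G_m$-gerbe $g:\mathfrak Y\to\overline{\mathfrak Y}$. The complex $g^*g_!\Ql$ has constant cohomology sheaves of rank one in degrees $-2,-4,\dots$, and no others. Every simple perverse sheaf $S'$ on $\mathfrak Y$ descends along $g$, since $\mbb G_m$ is connected. By the projection formula,
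\begin{equation}\label{gerbe}
\pH^r(g^*g_!S')\simeq\begin{cases}S'&\text{if }r=-2,-4,\dots,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $g^*g_!$ creates no new constituents.

For $K\in\D^b(\fX_{\nu,\nu})$, let $m_r(K)$ be the multiplicity of $S$ in $\pH^r(g^*g_!TK)$. By (i), the numbers $m_r(K)$ depend only on the isomorphism class of $K$ modulo $\N$. The same holds for the property that $S$ is a constituent of $TK$.

The composite of $g$ with the diagonal $\fX_\gamma\times\fM_\beta\to\mathfrak Y$ is representable, because the second copy of the group has not been divided by scalars. So $g_!(\mbf 1_\gamma\boxtimes\Delta_!\Ql)$ is bounded. By (ii), $m_r(\mbf 1_\nu)=0$ for $r\ll0$.

Now assume (a). Then $\mbf 1_\nu$ is isomorphic modulo $\N$ to a sum $K$ of shifts of simple perverse sheaves outside $\N$. By Lemma \ref{basic}(b), these sheaves are constituents of $\mbf 1_\nu$, so they are arithmetic. Hence $TK$ is semisimple. By (ii), $S$ is a constituent of $T\mbf 1_\nu$, so a shift of $S$ is a summand of $TK$. By (\ref{gerbe}), $m_r(K)\neq0$ for infinitely many negative $r$. This contradicts $m_r(K)=m_r(\mbf 1_\nu)$, and the theorem follows. \qed

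\end{document}
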